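# The exact risk order of functional partial least squares, and an adaptive choice of the number of components

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the functional partial least squares (PLS) estimator of Delaigle and Hall. For regularly spaced covariance eigenvalues of order $j^{-a}$, we show that $p$ components regularise at the spectral level $p^{-(a+2)}$ and have variance of order $p^{1+2/a}/n$. We prove matching upper and lower bounds for prediction and estimation. They determine the deterministic choices of $p$ that are minimax optimal. We also give a Mallows-type choice of $p$ that satisfies an oracle inequality for every spectrum. For eigenvalues of order $j^{-a}$ it adapts in both losses, with no logarithmic factor.

## 1. Setting and known results

We observe $n$ independent copies of $(X,Y)$. Here $X$ lies in an infinite-dimensional separable Hilbert space and
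$$Y=g(X)+\varepsilon,\qquad g(x)=\alpha+\langle b,x\rangle .$$
Throughout, $E\|X\|^4<\infty$, $E(\varepsilon\mid X)=0$ and $E(\varepsilon^2\mid X)\le\sigma^2$. The covariance operator $K$ has an orthonormal eigenbasis $(\phi_j)$ with eigenvalues $\theta_1\ge\theta_2\ge\dots>0$.

Let $\hat K$ be the sample covariance operator and $z=n^{-1}\sum_i(Y_i-\bar Y)(X_i-\bar X)$. The PLS estimator $\hat b_p$ minimises
$$\mathrm{RSS}(v)=n^{-1}\sum_i\{Y_i-\bar Y-\langle v,X_i-\bar X\rangle\}^2$$
over $\mathcal K_p=\operatorname{span}(z,\hat Kz,\dots,\hat K^{p-1}z)$, with $\hat b_0=0$. Put $\hat g_p(x)=\bar Y+\langle\hat b_p,x-\bar X\rangle$. For an independent copy $X_0$ of $X$, define
$$\mathrm{PE}_p=E[\{\hat g_p(X_0)-g(X_0)\}^2\mid\text{data}].$$

**The source result.** Delaigle and Hall [5, Theorem 5.3 and (5.11)] prove
$$\mathrm{PE}_p=O_P\{t_p+n^{-1}h_p^{-2}(1+\|\gamma\|)^2+n^{-2}h_p^{-6}\}.$$
Here $t_p$ and $\gamma$ are the approximation error and coefficient vector of population PLS, and $h_p$ is the least eigenvalue of a Hankel matrix. They require $\sqrt n\,h_p\to\infty$. In their scaling $\theta_1<1$ and $h_p\le\theta_1^{2p+1}\|b\|^2$, so this forces $p=O(\log n)$.

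The strongest later results that I know fall into three groups.

* **A modified estimator.** Blanchard and Krämer [2] and Babii, Carrasco and Tsafack [1] minimise $\|z-\hat Kv\|$ over $\mathcal K_p$, in place of RSS. The rule in [2] gives essentially minimax rates, but needs the smoothness and decay exponents. That paper leaves open the rates of PLS itself, and adaptation in norms stronger than prediction. The rule in [1] adapts to the smoothness $\mu$ defined below. Its rates, $n^{-(2\mu+1)/(2\mu+2)}$ for prediction and $n^{-\mu/(\mu+1)}$ for estimation, do not use eigenvalue decay.
* **Interpolated PLS.** Hucker and Reiß [9] obtain minimax rates in fixed design by interpolating between successive iterates, which prevents overshooting. Their stopping rule adapts over a dimension-dependent range of smoothness. Hucker, Reiß and Stark [10] compare the interpolated path, at data-dependent times, with gradient flow and ridge regression.
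* **Noiseless problems.** For conjugate gradients without noise, the exponent in the first term of (2) below is known and is sharp. See Hanke [8] and Velikanov and Yarotsky [13].

None of these works gives the order of the statistical error as a function of a deterministic $p$. For worst-case deterministic noise, conjugate gradients with an a priori stopping index is not even a regularisation method [6].

## 2. Results

Fix any integer $k\ge1$. No estimator below depends on $k$. Define
$$N(\lambda)=\sum_j\min(1,\theta_j/\lambda),\qquad B(\lambda)=\lambda\|(1+K/\lambda)^{-k}b\|^2 .$$
For $\mu,R>0$, let
$$\mathcal B=\Big\{b:\ \sum_{\theta_j\le t}\langle b,\phi_j\rangle^2\le R^2t^{2\mu}\ \text{ for all }t>0\Big\}.$$
This class contains the source ellipsoid $\|K^{-\mu}b\|\le R$. Summing over dyadic blocks of eigenvalues gives
$$B(\lambda)\le C\lambda^{2\mu+1}\qquad(b\in\mathcal B,\ k>\mu).\tag{1}$$

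The law of $(X,\varepsilon)$ is fixed. The slope $b$ may vary with $n$ in a bounded set, so all $O_P$ bounds are uniform over such sets. We use the following conditions.

* **(A1)** $E\langle X-EX,\phi_j\rangle^4\le\kappa\theta_j^2$ for all $j$.
* **(A2)** For some $a>1$, $\theta_j\ge cj^{-a}$ and $\theta_j-\theta_{j+1}\le Cj^{-a-1}$.
* **(A3)** Given $X$, the error $\varepsilon$ has a density bounded by a constant.

Condition (A1) is the moment condition of [7]. Condition (A2) implies $\theta_j\asymp j^{-a}$, and hence $N(\lambda)\asymp\lambda^{-1/a}$ for $\lambda\le\theta_1$. It allows repeated eigenvalues. Brownian motion satisfies (A1) and (A2) with $a=2$.

**Theorem 1 (deterministic $p$).** Assume (A1)–(A3). Let $p=p_n\to\infty$ be deterministic, with $p=O(n^\beta)$ for some $\beta<\min\{1/4,\ a/(2a+4)\}$. Put
$$\Phi=p^{-(a+2)(2\mu+1)}+\frac{p^{1+2/a}}{n}.\tag{2}$$

(a) We have
$$\mathrm{PE}_p+p^{-(a+2)}\|\hat b_p-b\|^2=O_P\{B(p^{-(a+2)})+p^{1+2/a}/n\}.$$
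In particular, the left side is $O_P(\Phi)$ uniformly over $\mathcal B$.

(b) For every $\delta>0$ there is $c>0$ such that
$$\liminf_n\ \sup_{b\in\mathcal B}\ P\big(\mathrm{PE}_p\ge c\,\Phi\ \text{ and }\ \|\hat b_p-b\|^2\ge c\,p^{a+2}\Phi\big)\ge1-\delta .$$

Let $J_n=n^{1/(2a\mu+a+1)}$. For Gaussian errors, the minimax rates for prediction and estimation are
$$J_n/n\qquad\text{and}\qquad J_n^{a+1}/n;\tag{3}$$
see [4, 7]. Within the range of Theorem 1, PLS therefore attains (3) **if and only if $p\asymp J_n^{a/(a+2)}$**. This order lies in the range for every $a>1$ and $\mu>0$.

Optimally tuned principal component regression uses about $J_n$ components [7]. The theorem thus quantifies the observation in [5] that PLS needs fewer. For Brownian motion it needs about $\sqrt{J_n}$. Part (b) also shows that $p=O(\log n)$ gives only logarithmic worst-case rates.

The next two theorems need neither (A2) nor (A3). Let $D=\max_p\dim\mathcal K_p$. For $1\le p\le D$, let $\rho_p$ be the coefficient of $z$ when $\hat b_p$ is expanded in $z,\hat Kz,\dots,\hat K^{p-1}z$. This is $\hat\gamma_1$ in [5]. Set $\rho_0=0$ and
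$$p(\lambda)=\max\{p\le D:\rho_p\le1/\lambda\}.$$

**Theorem 2 (no interpolation is needed).** Let $\lambda=\lambda_n\le\theta_1$ be deterministic.

(a) If (A1) holds and $N(\lambda)=o(\sqrt n)$, then
$$\mathrm{PE}_{p(\lambda)}+\lambda\|\hat b_{p(\lambda)}-b\|^2=O_P\{B(\lambda)+N(\lambda)/n\}.$$

(b) Without (A1), if $\lambda\ge n^{-1/2}$, the left side is $O_P\{\lambda^{2\mu+1}+N(\lambda)/n\}$ uniformly over $\mathcal B$.

Since $N(\lambda)\le\operatorname{tr}K/\lambda$, part (b) with $\lambda=n^{-1/(2\mu+2)}$ gives the rates of [1] for PLS itself, under the moment conditions of [1].

Let $x_1\ge x_2\ge\dots$ be the eigenvalues of $\hat K$. Choose
$$\hat p\in\arg\min_{0\le p\le D}\Big\{\mathrm{RSS}(\hat b_p)+\frac\tau n\sum_j\min(1,\rho_px_j)\Big\}.\tag{4}$$

**Theorem 3 (adaptation).** Assume (A1) and $E(\varepsilon^4\mid X)\le C$. Let $\tau$ be any statistic with $P(\tau_0\le\tau\le\tau_1)\to1$, where $2\sigma^2<\tau_0\le\tau_1<\infty$. Then, for every $k$,
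$$\mathrm{PE}_{\hat p}=O_P\Big(\inf_{0<\lambda\le\theta_1}\{B(\lambda)+N(\lambda)/n\}\Big).$$
If $\theta_j\asymp j^{-a}$ with $a>1$, then $\hat b_{\hat p}$ attains both rates (3), uniformly over $\mathcal B$, for every $\mu$ and $R$.

If $E(\varepsilon^2\mid X)=\sigma^2>0$, we may take $\tau$ to be three times the sample variance of $Y$. The rule then involves no unknown quantity and no sample splitting.

These results improve the convergence rates of [5]. They are bounds in probability, and they do not extend the stochastic expansions of that paper.

## 3. Deterministic bounds

In this section the sample is fixed, and constants depend only on $k$.

Let $(\psi_j)$ be an orthonormal eigenbasis of $\hat K$ corresponding to $(x_j)$, and write $v_j=\langle v,\psi_j\rangle$. For $x_j>0$, the vectors
$$u_j=(nx_j)^{-1/2}\big(\langle X_i-\bar X,\psi_j\rangle\big)_{i\le n}$$
are orthonormal in $\mathbb R^n$. Put $\xi_j=n^{-1/2}u_j^{\mathsf T}(\varepsilon_1,\dots,\varepsilon_n)^{\mathsf T}$, and put $\xi_j=0$ if $x_j=0$. Define
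$$y_j=\sqrt{x_j}\,b_j+\xi_j,\qquad\eta=\sum_j\sqrt{x_j}\,\xi_j\psi_j,\qquad\nu=\sum_jy_j^2\,\delta_{x_j}.$$
Then $z_j=\sqrt{x_j}\,y_j$, and $\nu$ has $D$ atoms, all positive. Also define
$$\|v\|_\lambda^2=\sum_j(x_j+\lambda)v_j^2,\qquad\hat N(\lambda)=\sum_j\min(1,x_j/\lambda),$$
$$V(\lambda)=\sum_j\min(1,x_j/\lambda)\,\xi_j^2,\qquad\hat B(\lambda)=\lambda\sum_j(1+x_j/\lambda)^{-2k}b_j^2,$$
and $\mathcal E=\hat B+V$. For $u\ge1$,
$$\hat B(\lambda/u)\le\hat B(\lambda)/u,\qquad V(\lambda/u)\le uV(\lambda),\qquad\mathcal E(u\lambda)\le u^{2k+1}\mathcal E(\lambda).\tag{5}$$
Let $Q(v)=\mathrm{RSS}(v)-\mathrm{RSS}(b)$. Then
$$Q(b+e)=\|e\|_0^2-2\langle\eta,e\rangle,\qquad|\langle\eta,e\rangle|\le V(\lambda)^{1/2}\|e\|_\lambda.\tag{6}$$

Let $\mathcal P_p$ be the set of real polynomials $q$ of degree at most $p$ with $q(0)=1$. The elements of $\mathcal K_p$ are the vectors $v^q=\{(1-q(x))/x\}(\hat K)z$ with $q\in\mathcal P_p$. For $e=v^q-b$,
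$$e_j=-q(x_j)b_j+\frac{1-q(x_j)}{\sqrt{x_j}}\,\xi_j,\qquad\sqrt{x_j}\,e_j=\xi_j-q(x_j)y_j,\tag{7}$$
where the fraction is read as $0$ if $x_j=0$. Moreover $Q(v^q)=\int q^2d\nu-\sum_j\xi_j^2$.

Thus $\hat b_p=v^{r_p}$ for $p\le D$, where $r_p$ minimises $\int q^2d\nu$ over $\mathcal P_p$. The normal equations say that $r_p$ is the orthogonal polynomial of degree $p$ for the measure $x\,d\nu(x)$. Its zeros are therefore simple and positive, and the zeros of consecutive $r_p$ interlace.

Write $\rho(q)=-q'(0)$, so that $\rho(r_p)=\rho_p$. Suppose all zeros of $q\in\mathcal P_p$ are positive, and $t_1$ is the smallest. Then $\rho(q)$ is the sum of their reciprocals, so $t_1\ge1/\rho(q)$. The product formula for $q$ gives
$$(1-\rho(q)x)_+\le q(x)\le \exp(-\rho(q)x)\qquad(0\le x\le t_1).\tag{8}$$

**Lemma 4.** Suppose all zeros of $q\in\mathcal P_p$ are positive and $\rho(q)\le1/\lambda$. Then $e=v^q-b$ satisfies
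$$\|e\|_\lambda^2\le C\mathcal E(\lambda)+2\|e\|_0^2,\qquad\|e\|_\lambda^2\le C\mathcal E(\lambda)+4\int_{x>\lambda}q^2d\nu .$$

*Proof.* On $[0,\lambda]$ we have $0\le1-q(x)\le x/\lambda$. By the first formula in (7), the indices with $x_j\le\lambda$ contribute at most
$$4\sum_{x_j\le\lambda}(\lambda b_j^2+x_j\xi_j^2/\lambda)\le C\mathcal E(\lambda).$$
For $x_j>\lambda$, use $(x_j+\lambda)e_j^2\le2x_je_j^2\le4\xi_j^2+4q(x_j)^2y_j^2$. ∎

**Lemma 5.** If $\rho_p\le1/\lambda$, then for every $v\in\mathcal K_p$,
$$\|\hat b_p-b\|_\lambda^2\le C\mathcal E(\lambda)+4Q(\hat b_p)\le C'\{\mathcal E(\lambda)+\|v-b\|_\lambda^2\}.$$

*Proof.* Let $e=\hat b_p-b$. Lemma 4 and (6) give
$$\|e\|_\lambda^2\le C\mathcal E(\lambda)+2Q(\hat b_p)+4V(\lambda)^{1/2}\|e\|_\lambda.$$
The last term is at most $\frac12\|e\|_\lambda^2+8V(\lambda)$, which proves the first inequality. The second follows from $Q(\hat b_p)\le Q(v)$ and (6). ∎

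The next lemma uses an argument of Nemirovskii [11], in the form developed in [9].

**Lemma 6.** For $1\le p\le D$ and $t=1/\rho_p$,
$$\int_{x>t}r_p^2\,d\nu+\|\hat b_p-b\|_t^2\le C\mathcal E(t).$$

*Proof.* Write $r=r_p=(1-x/t_1)s$, where $t_1$ is the smallest zero. Orthogonality gives $\int r^2d\nu=\int rs\,d\nu$. We have $rs\le0$ beyond $t_1$ and $rs\le r$ on $[0,t_1]$. Hence $\int r^2d\nu\le\int_{x\le t_1}r\,d\nu$. Subtract $\int_{x\le t}r^2d\nu$ and use (8):
$$\int_{x>t}r^2d\nu\le\int\min(1,x/t)\exp(-x/t)\,d\nu\le2\sum_jx_j\exp(-x_j/t)\,b_j^2+2V(t)\le C\mathcal E(t).$$
Lemma 4 now bounds $\|\hat b_p-b\|_t^2$. ∎

The sequence $\rho_p$ may jump far past $1/\lambda$ in one step. We show that the iterate before the jump is then already accurate. The case distinction is modelled on the deterministic theory [8, 11].

**Proposition 7.** For every $\lambda>0$, $\|\hat b_{p(\lambda)}-b\|_\lambda^2\le C\mathcal E(\lambda)$.

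*Proof.* Let $p=p(\lambda)$. If $p=D$, then $\int r_p^2d\nu=0$ and Lemma 4 applies. If $\rho_p\ge1/(4\lambda)$, use Lemma 6 and (5).

Otherwise write $r_{p+1}=(1-x/t_1)s$, where $t_1$ is the smallest zero and $s\in\mathcal P_p$. Interlacing gives $\rho(s)\le\rho_p<1/(4\lambda)$. Since $1/t_1+\rho(s)=\rho_{p+1}>1/\lambda$, we get $t_1<2\lambda$. Orthogonality gives $\int x(x-t_1)s^2d\nu=0$. Hence
$$8\lambda^2\int_{x>4\lambda}s^2d\nu\le\int_{x\le t_1}x(t_1-x)s^2d\nu\le2\lambda\int_{x\le2\lambda}x\,d\nu\le C\lambda^2\mathcal E(\lambda).$$
Lemma 4 at level $4\lambda$, together with (5), gives $\|v^s-b\|_\lambda^2\le C\mathcal E(\lambda)$. Apply Lemma 5 with $v=v^s$. ∎

## 4. Random design and the proof of Theorem 2

We measure perturbations relative to $K+\lambda$, as in [3]. Put
$$\Delta(\lambda)=\|(K+\lambda)^{-1/2}(\hat K-K)(K+\lambda)^{-1/2}\|.$$
This is nonincreasing in $\lambda$. The definition and the min–max principle give
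$$|\langle(\hat K-K)v,v\rangle|\le\Delta(\lambda)\langle(K+\lambda)v,v\rangle,\qquad|x_j-\theta_j|\le\Delta(\lambda)(\theta_j+\lambda).\tag{9}$$

Three facts need no extra assumption. First, let $J=\#\{j:\theta_j\ge\lambda\}$. Ky Fan's inequality gives $\hat N(\lambda)\le J+\lambda^{-1}\sum_{j>J}\langle\hat K\phi_j,\phi_j\rangle$. Since $E(\xi_j^2\mid X_1,\dots,X_n)\le\sigma^2/n$, it follows that
$$E\hat N(\lambda)\le N(\lambda),\qquad EV(\lambda)\le\sigma^2N(\lambda)/n.\tag{10}$$
Second, for $e=\hat b_p-b$,
$$\mathrm{PE}_p=\langle Ke,e\rangle+(\bar\varepsilon-\langle e,\bar X-EX\rangle)^2.\tag{11}$$
Third, let $S=\lambda(K+\lambda)^{-1}$ and $\hat S=\lambda(\hat K+\lambda)^{-1}$. Then
$$\hat S^k-S^k=\sum_{i=1}^k\hat S^{k-i}(\hat K+\lambda)^{-1}(K-\hat K)S^i,$$
and therefore
$$\hat B(\lambda)^{1/2}\le B(\lambda)^{1/2}+\sum_{i=1}^k\|(\hat K+\lambda)^{-1/2}(\hat K-K)S^ib\|.\tag{12}$$

**Lemma 8.** Under (A1), $E\Delta(\lambda)\le CN(\lambda)/\sqrt n$ for all $\lambda>0$. If $\lambda=\lambda_n$ is deterministic and $N(\lambda)=o(\sqrt n)$, then:

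(i) $\mathcal E(\lambda)=O_P\{B(\lambda)+N(\lambda)/n\}$;

(ii) with probability tending to one, $\mathrm{PE}_p\le4\|\hat b_p-b\|_\lambda^2+2\bar\varepsilon^2$ for all $p$;

(iii) with probability tending to one, $\hat N(\lambda)\ge N(\lambda)/4$.

*Proof.* Let $W=(K+\lambda)^{-1/2}(X-EX)$. Then $N(\lambda)/2\le E\|W\|^2\le N(\lambda)$. By (A1) and Minkowski's inequality, $E\|W\|^4\le\kappa(E\|W\|^2)^2$. The operator defining $\Delta(\lambda)$ equals
$$n^{-1}\sum_i\{W_i\otimes W_i-E(W\otimes W)\}-\bar W\otimes\bar W.$$
Bounding its Hilbert–Schmidt norm gives the first claim.

Now suppose $N(\lambda)=o(\sqrt n)$. With probability tending to one, $\|\bar W\|^2\le1/2$ and
$$\tfrac12(K+\lambda)\preceq\hat K+\lambda\preceq\tfrac32(K+\lambda).\tag{13}$$

For deterministic $v$, Cauchy–Schwarz gives $E\{\|W\|^2\langle X-EX,v\rangle^2\}\le CN(\lambda)\|v\|^2$. Hence
$$E\|(K+\lambda)^{-1/2}(\hat K-K)v\|\le C\|v\|\{N(\lambda)/n\}^{1/2}.$$
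With (10), (12) and (13), this proves (i).

Part (ii) follows from (11), (13) and $\langle e,\bar X-EX\rangle^2\le\|\bar W\|^2\langle(K+\lambda)e,e\rangle$.

For (iii), (13) gives
$$\hat N(\lambda)\ge\operatorname{tr}\hat K(\hat K+\lambda)^{-1}\ge\tfrac23\Big(n^{-1}\sum_i\|W_i\|^2-\|\bar W\|^2\Big)=\tfrac23E\|W\|^2\{1+o_P(1)\}.\qquad∎$$

*Proof of Theorem 2.* We have $N(\lambda)\ge1$ and $\bar\varepsilon^2=O_P(1/n)$. Part (a) now follows from Proposition 7 and Lemma 8.

For (b), both $\|\hat K-K\|$ and $\|\bar X-EX\|^2$ are $O_P(n^{-1/2})$, hence $O_P(\lambda)$. By (11), $\mathrm{PE}_{p(\lambda)}=O_P(\|\hat b_{p(\lambda)}-b\|_\lambda^2+1/n)$. The square of the sum in (12) is $O_P\{\|Sb\|^2/(n\lambda)\}$. Applying (1) with $k=1$ and smoothness $\min(\mu,1/2)$ gives $\|Sb\|^2\le C\lambda^{\min(2\mu,1)}$. Since $\lambda^2\ge1/n$,
$$\|Sb\|^2/(n\lambda)\le C(\lambda^{2\mu+1}+1/n).$$
Proposition 7 with $k>\mu$, together with (1) and (10), completes the proof. ∎

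## 5. Proof of Theorem 1

The main step is an upper bound on $\rho_p=|r_p'(0)|$. The noise gives $\nu$ some mass in each of about $p$ consecutive cells near zero. Lemma 6 then bounds $r_p$ at one point of each cell. The following inequality turns this into a bound on $r_p'(0)$.

### 5.1 A weighted discrete Markov inequality

**Lemma 9.** There are an absolute integer $\Lambda$ and an absolute constant $C$ with the following property. Let $p\ge1$ and $\lambda>0$, and choose any points
$$w_i\in I_i:=(i^2\lambda,(i+1)^2\lambda],\qquad1\le i\le\Lambda p.$$
Then every real polynomial $q$ of degree at most $p$ satisfies
$$|q(0)|+\lambda|q'(0)|\le C\max_{i\le\Lambda p}\,i^{-6}|q(w_i)|.$$

*Proof.* By scaling, take $\lambda=1$. We use Bernstein's inequality: an entire function $f$ of exponential type at most $\omega$ that is bounded on $\mathbb R$ satisfies $\|f'\|_\infty\le\omega\|f\|_\infty$.

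The function $G(s)=(s-\sin s)/s^3$ is even and entire of type 1. On $\mathbb R$ it satisfies $0<c_1\le(1+s^2)G(s)\le c_2$. Put $L=32p$, $M=(c_2/c_1)^3$ and
$$\Psi(s)=G(s/24)^3\Big(\frac{\sin(s/L)}{s/L}\Big)^{4p},\qquad f(s)=q(s^2)\Psi(s).$$
Both functions are even, have type at most $1/4$, and tend to zero along $\mathbb R$.

If $|s'|\le L\le|s|$, then $\Psi(s)\le M(2L/|s|)^{4p}\Psi(s')$. Chebyshev's growth inequality gives $|q(s^2)|\le(2|s|/L)^{2p}\max_{|s'|\le L}|q(s'^2)|$. Therefore
$$|f(s)|\le M(8L/|s|)^{2p}\|f\|_\infty\qquad(|s|\ge L).$$
Take $\Lambda\ge512M$. Then $|f|$ attains its maximum at some $s_0\in[0,\Lambda p]$.

Some $\sqrt{w_i}$ lies within distance 2 of $s_0$. By Bernstein's inequality,
$$\|f\|_\infty\le2|f(\sqrt{w_i})|\le Ci^{-6}|q(w_i)|.$$
Finally, $f(0)=6^{-3}q(0)$ and $f''(0)=2\cdot6^{-3}q'(0)+q(0)\Psi''(0)$. Bernstein's inequality gives $|f''(0)|\le\|f\|_\infty$ and $|\Psi''(0)|\le c_2^3$. The claim follows. ∎

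Define
$$m=\min_{i\le\Lambda p}\,i^7\nu(I_i).$$
If $m>0$, then $D\ge\Lambda p>p$. In that case let $w_i$ minimise $|q|$ among the atoms of $\nu$ in $I_i$. Lemma 9 gives
$$m\{q(0)^2+\lambda^2q'(0)^2\}\le C\max_{i\le\Lambda p}\,i^{-5}\int_{I_i}q^2d\nu\qquad(\deg q\le p).\tag{14}$$

### 5.2 Every cell carries mass

For the rest of this section let $\lambda=\gamma p^{-(a+2)}$, where the constant $\gamma\le1$ is fixed in the next lemma. Then $N(\lambda)\asymp p^{1+2/a}=o(\sqrt n)$, so Lemma 8 applies.

**Lemma 10.** If $\gamma$ is small enough, then with probability tending to one
$$d_i:=\#\{j:x_j\in I_i\}\ge\max(1,\ c\lambda^{-1/a}i^{-3})\qquad\text{for all }i\le\Lambda p.\tag{15}$$
Moreover $\lambda^{-1/a}/(nm)=O_P(1)$, uniformly in $b$.

*Proof.* Put $h=\sqrt\lambda$. By (A2),
$$\sqrt{\theta_j}-\sqrt{\theta_{j+1}}\le C(\sqrt{\theta_{j+1}})^{1+2/a}.$$
For large $p$ and $i\le\Lambda p$, the interval $[(i+\frac13)h,(i+\frac23)h]$ lies below $\sqrt{\theta_1}$. Each gap of the sequence $(\sqrt{\theta_j})$ that meets it has length at most $C(2ih)^{1+2/a}$. The interval therefore contains at least $c_3\lambda^{-1/a}i^{-1-2/a}-1$ terms of the sequence, where $c_3$ does not depend on $\gamma$.

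Choose $\gamma$ so that $c_3\gamma^{-1/a}\Lambda^{-1-2/a}\ge2$. The number of terms is then at least the right side of (15).

Suppose $\sqrt{\theta_j}$ lies in this interval and $2^l\le i<2^{l+1}$. By (9),
$$|\sqrt{x_j}-\sqrt{\theta_j}|\le2^{l+2}h\,\Delta(4^l\lambda).$$
Lemma 8 and the restriction on $p$ give
$$E\sum_{1\le2^l\le\Lambda p}2^l\Delta(4^l\lambda)\le\frac{Cp^{1+2/a}}{\sqrt n}\sum_{1\le2^l\le\Lambda p}2^{l(1-2/a)}\le\frac{C(p^2+p^{1+2/a})\log p}{\sqrt n}\to0.$$
So with probability tending to one all these displacements are less than $h/3$. This proves (15).

We now use Theorem 1.1 of Rudelson and Vershynin [12]. If a random vector has independent coordinates with densities bounded by $M$, then its orthogonal projection on any $d$-dimensional subspace has density bounded by $(CM)^d$.

A ball of radius $t\sqrt d$ in $\mathbb R^d$ has volume at most $(Ct)^d$. Hence, by (A3), on the event (15) and for any $b$,
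$$P\{n\nu(I_i)\le t^2d_i\mid X_1,\dots,X_n\}\le\min\{1,(Ct)^{d_i}\}\le Ct.$$
Take $t=\delta i^{-2}$ and sum over $i$. Then $m\ge c\delta^2\lambda^{-1/a}/n$ outside an event of probability at most $C\delta+o(1)$. ∎

### 5.3 A comparison polynomial

We use the standard device of placing zeros at the largest eigenvalues; see [8, 13]. By (9), with probability tending to one at most $p/2$ of the $x_j$ exceed $\Theta=C_0p^{-a}$, for a suitable constant $C_0$.

Let $l=\lfloor p/(2k+2)\rfloor+1$, so that $\Theta/l^2\asymp\lambda$. Define the Fejér polynomial $F$, of degree $l-1$, by
$$F(\Theta\sin^2\varphi)=\Big(\frac{\sin l\varphi}{l\sin\varphi}\Big)^2.$$
Then $F(0)=1$. On $[0,\Theta]$ we have $0\le F(x)\le\min\{1,\Theta/(l^2x)\}$, and Markov's polynomial inequality gives $|F'|\le2l^2/\Theta$. Set
$$q_*(x)=F(x)^{k+1}\prod_{x_j>\Theta}(1-x/x_j).$$
Then $q_*\in\mathcal P_p$, and at every eigenvalue $x$ of $\hat K$,
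$$0\le q_*(x)\le\min(1,C\lambda/x)^{k+1},\qquad1-q_*(x)\le\min(1,Cx/\lambda).\tag{16}$$
Substituting (16) in the first formula of (7) gives
$$\|v^{q_*}-b\|_\lambda^2\le C\mathcal E(\lambda).\tag{17}$$

### 5.4 Proof of part (a)

Work on the event where $m>0$ and (17) holds. Write $e=\hat b_p-b$, $u=\lambda\rho_p$, $V=V(\lambda)$ and $\hat B=\hat B(\lambda)$.

If $u\le1$, Lemma 5 and (17) give $\|e\|_\lambda^2\le C\mathcal E(\lambda)$.

If $u>1$, all the cells lie to the right of $t=1/\rho_p=\lambda/u$. Apply (14) to $r_p$, and then use Lemma 6 and (5):
$$mu^2\le C\mathcal E(t)\le C(\hat B+uV).$$
Hence $u^2\le C(\hat B/m+V^2/m^2)$. Lemma 6 and (5) also give
$$\|e\|_\lambda^2\le u\|e\|_t^2\le C(\hat B+u^2V).$$

In both cases, therefore,
$$\|e\|_\lambda^2\le C(1+V/m)^2\,\mathcal E(\lambda).\tag{18}$$
By (10) and Lemma 10, $V/m=O_P(1)$. Lemma 8(i) and (ii) now prove part (a). The bound over $\mathcal B$ follows from (1) with $k>\mu$. ∎

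### 5.5 Proof of part (b)

Take $k>\mu$, and note that $\Phi\asymp\lambda^{2\mu+1}+\lambda^{-1/a}/n$. By (9), (11), (13) and (18), uniformly over $\mathcal B$ and with probability tending to one,
$$\mathrm{PE}_p\ge\|e\|_0^2-2\Delta(\lambda)\|e\|_\lambda^2=\|e\|_0^2-o_P(\Phi).$$
So it suffices to bound $\|e\|_0^2$ and $\lambda\|e\|^2$ from below by $c\Phi$.

By passing to subsequences, we may assume that $n\lambda^{2\mu+1+1/a}$ is either bounded or tends to infinity. Below, "with high probability" means with limiting probability as close to one as we wish, for a suitable choice of constants.

**Case 1: $n\lambda^{2\mu+1+1/a}$ is bounded.** Take $b=0$. Then $e$ minimises $Q$ over a linear space, so for every $q\in\mathcal P_p$,
$$\|e\|_0^2=\langle\eta,e\rangle=-Q(e)\ge\int(1-q^2)\,d\nu.\tag{19}$$
By (16), there is a fixed $i_0$ such that $q_*^2\le1/2$ at the eigenvalues in $I_{i_0}$. By Lemma 10, with high probability,
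$$\|e\|_0^2\ge\nu(I_{i_0})/2\ge c\lambda^{-1/a}/n\ge c'\Phi.$$

By (10), $EV(M\lambda)\le CM^{-1/a}\lambda^{-1/a}/n$. So for a large constant $M$ we have $V(M\lambda)\le\|e\|_0^2/2$ with high probability. From (6) and (19),
$$\|e\|_0^4\le V(M\lambda)\,(\|e\|_0^2+M\lambda\|e\|^2).$$
Hence $M\lambda\|e\|^2\ge\|e\|_0^2$, which settles this case.

**Case 2: $n\lambda^{2\mu+1+1/a}\to\infty$.** Draw the slope at random, independently of all $(X_i,\varepsilon_i)$:
$$b=\zeta\sum_{\theta_j\ge\lambda/2}Z_j\phi_j,\qquad\zeta^2=c_0\lambda^{2\mu+1/a},$$
where the $Z_j$ are independent standard normal variables. Then $E\|K^{-\mu}b\|^2\le Cc_0$. So $b\in\mathcal B$ with high probability when $c_0$ is small.

Work on the event where (15) holds and $\Delta(\lambda)\le1/7$. Let $\psi$ be a unit eigenvector of $\hat K$ with eigenvalue $x>\lambda$. Since $(x-K)\psi=(\hat K-K)\psi$,
$$\sum_j\frac{(x-\theta_j)^2}{x+\theta_j}\langle\psi,\phi_j\rangle^2\le\Delta(x)^2\langle(K+x)\psi,\psi\rangle\le\frac{4x}{49}.$$
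The fraction on the left is at least $x/6$ when $\theta_j<\lambda/2$. Hence $\sum_{\theta_j\ge\lambda/2}\langle\psi,\phi_j\rangle^2\ge1/2$.

Given all $(X_i,\varepsilon_i)$, the vector $(y_j)_{x_j\in I_i}$ is therefore Gaussian, and the trace of its covariance is at least
$$d_i\lambda\zeta^2/2\ge c\lambda^{2\mu+1}i^{-3}.$$
A Gaussian vector $U$ with covariance $\Sigma$ and arbitrary mean satisfies
$$E\exp(-s\|U\|^2/2)\le\det(1+s\Sigma)^{-1/2}\le(s\operatorname{tr}\Sigma)^{-1/2}\qquad(s>0).$$
Taking $s=1/(t^2\operatorname{tr}\Sigma)$ gives $P(\|U\|^2\le t^2\operatorname{tr}\Sigma)\le2t$. The union bound used in Lemma 10 now gives $m\ge c\lambda^{2\mu+1}$ with high probability.

Since $r_p(0)=1$, (14) yields a cell with $\int_{I_i}r_p^2d\nu\ge ci^5\lambda^{2\mu+1}$. In the present case $V(\lambda)=o_P(\lambda^{2\mu+1})$. By (7), with high probability,
$$\sum_{x_j\in I_i}x_je_j^2\ge\tfrac12\int_{I_i}r_p^2d\nu-V(\lambda)\ge c'i^5\lambda^{2\mu+1}.$$
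On this cell $x_j\le4i^2\lambda$. So both $\|e\|_0^2$ and $\lambda\|e\|^2$ are at least $c''\Phi$. Averaging over the random slope gives, for each $n$, a fixed $b\in\mathcal B$ for which this holds with the required probability. ∎

### 5.6 The gap condition cannot be dropped

Theorem 1(a) is false if (A2) is weakened to $\theta_j\asymp j^{-a}$. To see this, assume (A1) and (A3), and take $b=0$ and
$$\theta_j=2^{-al}\qquad(2^l\le j<2^{l+1}).$$
Let $p\ge n^\omega$, for some $\omega>0$, lie in the range of the theorem. Choose $\beta'<1/2$ with $p^{1+2/a}=o(n^{\beta'})$, and put $L=\lfloor\beta'\log_2n\rfloor$.

By Lemma 8, $\Delta:=\Delta(2^{-aL})=o_P(1)$. By (9), $|x_j/\theta_j-1|\le2\Delta$ for $j<2^{L+1}$. Consider
$$q(x)=\prod_{l=0}^L(1-2^{al}x)^{m_l},\qquad m_l=\lceil2^{\omega(L-l)}\rceil.$$
Its degree is $O(n^{\omega/2})$, so $q\in\mathcal P_p$ for large $n$.

Suppose $\Delta\le1/2$. Then $|q(x_j)|\le1$ for $j\ge2^{L+1}$. For $j$ in block $l\le L$ we have $|q(x_j)|\le(C\Delta)^{m_l}$, because
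$$\sum_{l'>l}\{a(l'-l)+1\}m_{l'}\le Cm_l.$$
By (19) and the small-ball bound from [12], with probability tending to one,
$$\|e\|_0^2\ge\tfrac12\sum_{j<2^{L+1}}\xi_j^2\ge cn^{\beta'-1}.$$
The conclusion of Theorem 1(a), together with (13), would give $\|e\|_0^2=O_P(p^{1+2/a}/n)$. This is a contradiction.

## 6. Proof of Theorem 3

**Step 1: a uniform noise bound.** Fix $\bar\sigma^2$ with $\sigma^2<\bar\sigma^2<\tau_0/2$. We claim that there is a nonnegative $Z=O_P(1)$ such that
$$nV(t)\le\bar\sigma^2\hat N(t)+Z\qquad\text{for all }t>0.\tag{20}$$

The sum $U_d=n\sum_{j\le d}\xi_j^2$ is the squared norm of a projection of the error vector, of rank at most $d$. Given the $X_i$, it has mean at most $\sigma^2d$. By the fourth moment bound, its conditional variance is at most $Cd$.

Put $Z=\sup_{d\ge0}(U_d-\bar\sigma^2d)$. Choose $\omega>1$ with $c=\bar\sigma^2/\omega-\sigma^2>0$. For $\omega^{l-1}\le d\le\omega^l$,
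$$U_d-\bar\sigma^2d\le U_{\lfloor\omega^l\rfloor}-\sigma^2\omega^l-c\omega^l.$$
Chebyshev's inequality gives
$$P(Z>s)\le\sum_{l\ge1}\frac{C\omega^l}{(s+c\omega^l)^2},$$
which tends to zero as $s\to\infty$. The weights $\min(1,x_j/t)$ are nonincreasing and lie in $[0,1]$, so summation by parts gives (20).

**Step 2: a pathwise bound.** Assume $\tau_0\le\tau\le\tau_1$ and fix $\lambda>0$. Put
$$\Gamma=\mathcal E(\lambda)+\{\hat N(\lambda)+Z\}/n,\qquad\hat t=\min(\lambda,1/\rho_{\hat p}),\qquad e=\hat b_{\hat p}-b.$$
We claim that
$$\|e\|_{\hat t}^2+\hat N(\hat t)/n\le C\Gamma.\tag{21}$$

Compare $\hat p$ with $p(\lambda)$ in (4). By (6) and Proposition 7,
$$Q(\hat b_{\hat p})+\tau\hat N(1/\rho_{\hat p})/n\le C\Gamma,\tag{22}$$
where $\hat N(\infty)=0$. If $\hat t=\lambda$, then (21) follows from (22) and Lemma 5.

Otherwise $t:=\hat t=1/\rho_{\hat p}<\lambda$. By (8), $r_{\hat p}(x)^2\ge(1-x/t)_+^2$ for all $x\ge0$. Also $1-(1-x/t)_+^2\le2\min(1,x/t)$. Hence, for any $\delta>0$,
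$$Q(\hat b_{\hat p})\ge-2V(t)-2\sum_{x_j\le t}\sqrt{x_j}\,|b_j\xi_j|\ge-(2+\delta)V(t)-C_\delta\hat B(t).$$
By (5), $\hat B(t)\le\hat B(\lambda)\le\Gamma$. Choose $\delta$ with $(2+\delta)\bar\sigma^2<\tau_0$. Then (20) and (22) give $\hat N(t)/n\le C\Gamma$. Using (20) again, $\mathcal E(t)\le C\Gamma$. Lemma 6 now proves (21).

**Step 3: prediction.** Let $\Phi_*$ be the infimum in the theorem, so $\Phi_*\ge1/n$. We have $B(\lambda)\le\lambda\|b\|^2$, and $\lambda N(\lambda)\to0$ as $\lambda\to0$. Taking $\lambda=\delta n^{-1/2}$ with $\delta$ arbitrarily small shows that $\Phi_*=o(n^{-1/2})$.

Choose $\lambda\le\theta_1$ with $B(\lambda)+N(\lambda)/n\le2\Phi_*$. Then $N(\lambda)=o(\sqrt n)$. Lemma 8 and (10) give $\Gamma=O_P(\Phi_*)$.

The function $N$ is continuous and unbounded. So we can choose a deterministic $\ell=\ell_n$ with $n\Phi_*=o(N(\ell))$ and $N(\ell)=o(\sqrt n)$. By (21), $\hat N(\hat t)=O_P(n\Phi_*)$. By Lemma 8(iii), $\hat N(\ell)\ge N(\ell)/4$ with probability tending to one. Hence $P(\hat t>\ell)\to1$. Lemma 8(ii) at level $\ell$ now gives, with probability tending to one,
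$$\mathrm{PE}_{\hat p}\le4\|e\|_{\hat t}^2+2\bar\varepsilon^2=O_P(\Phi_*).$$

**Step 4: estimation.** Let $\theta_j\asymp j^{-a}$, $b\in\mathcal B$ and $k>\mu$, and take $\lambda=J_n^{-a}$. By (1), $\Phi_*=O(J_n/n)$, which is the prediction rate in (3). Lemma 8 and (10) give $\Gamma=O_P(J_n/n)$, so $\hat N(\hat t)=O_P(J_n)$ by (21).

For each fixed $\delta\in(0,1)$, Lemma 8(iii) gives $\hat N(\delta\lambda)\ge c\delta^{-1/a}J_n$ with probability tending to one, where $c$ does not depend on $\delta$. Since $\hat N$ is nonincreasing, $\lambda/\hat t=O_P(1)$. Therefore
$$\|e\|^2\le\|e\|_{\hat t}^2/\hat t=O_P(J_n^{a+1}/n).\qquad∎$$
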